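\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Formation of a single droplet]{Formation of a single droplet in weakly interacting diffusions at every temperature}
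\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ Brownian particles with an attractive mean-field interaction on a torus or a sphere, at an arbitrary fixed temperature. Such particles often break up into several clusters, and the associated McKean--Vlasov equation can have many multi-cluster steady states. We prove that none of them is stable: every linearly stable steady state is symmetric about a point and decreases away from it. This holds in all dimensions for attractive potentials with non-positive Fourier modes. On tori of dimension at most five it also holds for every radial attractive potential of sufficiently short range.

For smooth potentials we deduce that generic solutions of the McKean--Vlasov equation converge to a single droplet. We also obtain a separation of time scales for the particles, uniformly over all initial configurations: up to time $e^{cN}$, the expected time spent away from the single-droplet states is $O(\log N)$. Both scales are optimal.
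\end{abstract}
\maketitle

\section{Introduction}

Let $N$ particles move on a manifold $\Omega$ according to
\begin{equation}\label{eq:particles}
\dd X^i_t=-\frac1N\sum_{j=1}^N\nabla_xW(X^i_t,X^j_t)\,\dd t+\sqrt{2\beta^{-1}}\,\dd B^i_t ,
\end{equation}
where $W$ is a symmetric attractive potential, $\beta>0$ is the inverse temperature and the $B^i$ are independent Brownian motions. On bounded time intervals and for large $N$, the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$ follows the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
\partial_t\mu_t=\beta^{-1}\Delta\mu_t+\nabla\cdot(\mu_t\nabla W\mu_t),\qquad (W\mu)(x)\coloneqq\int_\Omega W(x,y)\,\dd\mu(y).
\end{equation}

At low temperature the particles gather into droplets. Motivated by a question of Carrillo, Craig and Yao \cite{CCY19}, Adams, Engel and Gvalani \cite{AEG25} analysed one such droplet in $\R^d$, for fixed $N$ and $\beta\to\infty$. They showed that particles which start close together relax at a rate of order one to a state of width $\beta^{-1/2}$, and leave it at an exponentially small rate. Their theorem concerns a droplet that is already present. It leaves open whether particles in general position end up in one droplet or in several, and what happens when the temperature is fixed and $N$ is large. We answer these questions on tori and spheres.

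\subsection*{The setting: attractive potentials on compact domains}
On $\R^d$ a bounded potential admits no steady state \cite{CDP19}, so every droplet is transient. On a compact domain the evaporated particles come back, and clustered states can be stationary. As $\beta$ grows, branches of steady states with more and more clusters bifurcate from the uniform one \cite{CGPS20,SS24}. A strict local minimiser of the free energy traps the particles for a time exponential in $N$. What one observes on all shorter time scales is therefore decided by the list of \emph{stable} steady states.

\subsubsection*{What is known}
For $W(x,y)=-x\cdot y$ on a sphere the steady states are explicit, and the dynamics is well understood \cite{GPP12,FL12,BGP14}. For general short-range attraction on the circle, Gerber, Gvalani, Hairer, Pavliotis and Schlichting \cite{GGHPS25} proved by rearrangement that \emph{global} minimisers of the free energy are uniform or have a single cluster. They also derived a heuristic model in which clusters exchange mass, and observed numerically that at strong coupling generic solutions of \eqref{eq:MV} converge to a single cluster. Rearrangement compares distant configurations, so it says nothing about local minimisers or about the dynamics.

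Without noise, convergence to a single cluster is known for certain potentials, including the one that models self-attention in transformers \cite{GLPR25,CRMB24}. Metastability of \eqref{eq:particles} on the circle, and near a given linearly stable equilibrium, is studied in \cite{Ban26} and \cite{CC26}. To our knowledge, outside explicitly solvable cases, the stable states had not been classified at all temperatures, even on the circle.

\subsection*{Main result}
We state the result informally here and precisely in Section~\ref{sub:results}. A \emph{single droplet} is a density that is symmetric about a point and non-increasing away from it. The uniform density, which is stable at high temperature, is included as a degenerate case.

\begin{thm}\label{thm:informal}
Let $\Omega$ be a torus or a sphere and let $W$ be smooth and attractive. Suppose that the non-constant Fourier modes of $W$ are non-positive, or that $\Omega$ is a torus of dimension at most five and $W$ is radial with sufficiently short range. Then, for every $\beta>0$:
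\begin{enumerate}[\normalfont(a)]
\item every linearly stable steady state of \eqref{eq:MV} is a single droplet;
\item a generic solution of \eqref{eq:MV} converges to a single droplet;
\item from any initial configuration, the expected time in $[0,e^{cN}]$ during which $\mu^N_t$ is not close to a single droplet is $O(\log N)$.
\end{enumerate}
\end{thm}

Part (a) is in the spirit of the theorems of Casten and Holland \cite{CH78} and Matano \cite{Mat79} on the absence of stable patterns. Its proof adapts the work of Pacella \cite{Pac02} and Pacella and Weth \cite{PW07} on semilinear elliptic equations with convex nonlinearities. From them we take the comparison on half-spaces, the choice of a mirror by the Borsuk--Ulam theorem, and the rotation of that mirror. The new difficulty is that the interaction couples the two sides of the mirror and produces a term with no sign. We control it by the gap between the arithmetic and the logarithmic mean. For short-range potentials this is combined with a dichotomy: a stable state either carries no unstable direction on half of the torus, or is almost uniform.

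Parts (b) and (c) use the \L ojasiewicz--Simon inequality \cite{Sim83} and the classical idea that noise drives a system away from centre-stable manifolds \cite{Kif81,Pem90}. They need no non-degeneracy assumption on the steady states.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} contains the assumptions and the precise statements. Section~\ref{sec:stable} classifies the stable states, Section~\ref{sec:pde} treats the McKean--Vlasov equation, and Section~\ref{sec:particles} treats the particle system.

\section{Notation, preliminaries and main results}\label{sec:prelim}

To handle tori and spheres together, we take
\[
\Omega=\Sp^{d_1}\times\dots\times\Sp^{d_q},\qquad d_a\ge1,\qquad n\coloneqq\dim\Omega ,
\]
where $\Sp^d\subset\R^{d+1}$ is the unit sphere. Thus $\T^n=(\Sp^1)^n$. Points are written $x=(x_1,\dots,x_q)$, the volume $\dd x$ has total mass one, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega)$. We write $L^2_0$ for the functions of mean zero, $\cP$ for the probability measures on $\Omega$ with the weak topology, and $d_2$ for the $2$-Wasserstein distance.

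\subsection{Assumptions on the potential \texorpdfstring{$W$}{W}}

\begin{ass}\label{ass:W}
The potential $W$ is Lipschitz. It depends only on the angles $\theta_a\in[0,\pi]$ between $x_a$ and $y_a$, is non-decreasing in each of them, and satisfies $W(x,y)>W(x,x)$ for $x\ne y$. In addition, one of the following holds.
\begin{itemize}
\item[(PD)] $\langle\varphi,W\varphi\rangle\le0$ for all $\varphi\in L^2_0$.
\item[(SR)] $\Omega=\T^n$ with $n\le5$, and $W(x,y)=w(\dist(x,y)/\ell)$, where $w$ vanishes on $[1,\infty)$ and $\ell\le\ell_0$. The constant $\ell_0=\ell_0(w,n)>0$ is given by Lemma~\ref{lem:short} and does not depend on $\beta$.
\end{itemize}
\end{ass}

\begin{ex}
Condition (PD) holds for the periodisation of the Gaussian potential used in \cite{AEG25}, of any width. On $\Sp^d$ it holds for $-x\cdot y$ and for the transformer potential $-e^{\gamma x\cdot y}$, $\gamma>0$. Condition (SR) places no restriction on the shape of the attractive profile $w$. For small $\ell$ it covers the whole class of \cite{GGHPS25}, including the Hegselmann--Krause potential $w(r)=-\frac12(1-r^2)_+$.
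\end{ex}

\subsection{Steady states and droplets}
Put $K\coloneqq-\beta W$. Equation \eqref{eq:MV} dissipates the free energy
\[
F(\rho)\coloneqq\int\rho\log\rho-\tfrac12\langle\rho,K\rho\rangle .
\]
Its steady states are the positive continuous probability densities with
\begin{equation}\label{eq:steady}
\log\rho=K\rho+\text{const}.
\end{equation}
They are of class $C^1$, and smooth if $W$ is smooth. The second variation of $F$ at $\rho$ is
\[
Q(\varphi)\coloneqq\int\frac{\varphi^2}{\rho}-\langle\varphi,K\varphi\rangle .
\]
The \emph{index} of $\rho$ is the largest dimension of a subspace of $L^2_0$ on which $Q$ is negative definite. We call $\rho$ \emph{stable} if its index is zero, and \emph{unstable} otherwise. Let $\cZ$ be the set of steady states and $\cS\subset\cZ$ the set of stable ones. Every local minimiser of $F$ belongs to $\cS$.

A density $\rho$ is a \emph{single droplet centred at} $p\in\Omega$ if it depends only on the angles $\theta_a$ between $x_a$ and $p_a$ and, for each $a$, either $\partial_{\theta_a}\rho\equiv0$ or $\partial_{\theta_a}\rho<0$ whenever $0<\theta_a<\pi$.

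By rotational symmetry there are numbers $\beta_a$ with
\begin{equation}\label{eq:betaa}
-\int W(x,y)\,y_a\,\dd y=\beta_a^{-1}x_a .
\end{equation}
They are positive because $W$ is attractive. The uniform state is unstable when $\beta>\min_a\beta_a$.

\subsection{Statement of the main results}\label{sub:results}

\begin{thm}[Stable states]\label{thm:stable}
Let $W$ satisfy Assumption~\ref{ass:W} and let $\beta>0$.
\begin{enumerate}[\normalfont(i)]
\item Every steady state of index less than $\min_ad_a$ is a single droplet. In particular this holds for every $\rho\in\cS$.
\item Under {\normalfont(PD)}, every $\rho\in\cS$ satisfies
\[
\int|x_a-\bar x_a|^2\rho\,\dd x\le\frac{\beta_a}{\beta},\qquad\text{where }\bar x_a\coloneqq\int x_a\rho\,\dd x\in\R^{d_a+1}.
\]
\item Suppose that $W$ is smooth and that the minimum of $W(\cdot,p)$ at $p$ is non-degenerate. Then, for all large $\beta$, there is exactly one stable state centred at $p$. It is a global minimiser of $F$, and $\int\dist(x,p)^2\rho\,\dd x\le C/\beta$.
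\end{enumerate}
\end{thm}

On $\Sp^d$ with $d\ge2$, part (i) also applies to saddle points of index one.

\begin{thm}[Mean-field dynamics]\label{thm:pde}
Let $W$ be smooth and satisfy Assumption~\ref{ass:W}, and let $\beta>0$. Every solution of \eqref{eq:MV} with $\mu_0\in\cP$ converges in $C^\infty$ to a steady state. For $\mu_0$ outside a meagre subset of $\cP$, the limit is stable, and hence a single droplet. The same is true in the space of probability densities with the $L^1$ topology.
\end{thm}

\begin{thm}[Separation of time scales]\label{thm:particles}
Let $W$ be smooth and satisfy Assumption~\ref{ass:W}, and let $\beta,\eps>0$. There are $c,C>0$ such that, for every $N\ge2$ and every initial configuration of \eqref{eq:particles}, the set
\[
\mathcal T\coloneqq\{t\in[0,e^{cN}]:d_2(\mu^N_t,\cS)>\eps\}
\]
has the following properties.
\begin{enumerate}[\normalfont(i)]
\item Its Lebesgue measure satisfies $\E|\mathcal T|\le C\log N$.
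\item If every stable state is a global minimiser of $F$, as in Theorem~\ref{thm:stable}{\normalfont(iii)}, then $\E\sup\mathcal T\le C\log N$, where $\sup\emptyset=0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Both scales are optimal. Suppose that the uniform state is unstable and that $\eps$ is small. If the particles start independent and uniform, iterating Lemma~\ref{lem:noise} shows that $\mu^N_t$ stays near the uniform state for a time $c\log N$ with probability tending to one. If they start from the invariant Gibbs measure, whose density is at least $e^{-CN}$, then at every time $\mu^N_t$ is near the uniform state with probability at least $\frac12e^{-CN}$. Hence (i) fails when $c$ is large.
\end{rmk}

\begin{rmk}
The constants in Theorem~\ref{thm:particles} come from compactness and depend on $\beta$. The model of \cite{GGHPS25} suggests that $C$ grows exponentially with $\beta$. We do not prove uniqueness of the stable droplet at intermediate temperatures, and we do not know whether the alternative (PD)/(SR) can be removed. Attraction cannot be removed: $W=-\cos2\theta$ on the circle satisfies (PD), and its low-temperature minimisers have two clusters.
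\end{rmk}

\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

Fix a steady state $\rho$ and a factor $a$, and write $d=d_a$ and $u=\log\rho$. For part (i) it is enough to prove the droplet property in the variable $x_a$, since the factors can be treated one at a time.

\subsection{Mirrors}
For $e\in\Sp^d$, let $\sigma_e$ be the reflection of $x_a$ in $e^\perp$, and let $H_e=\{x:x_a\cdot e>0\}$. Parity always refers to $\sigma_e$. The operator $K$ preserves parity, and for odd $f$
\[
Kf(x)=\int_{H_e}K_e(x,y)f(y)\,\dd y,\qquad K_e(x,y)\coloneqq K(x,y)-K(x,\sigma_ey).
\]
Since $W$ is attractive,
\begin{equation}\label{eq:positive}
K_e(x,y)\ge0\quad\text{and}\quad K_e(x,x)>0\qquad\text{for }x,y\in H_e .
\end{equation}
Write $\rho_e=\rho\circ\sigma_e$ and define
\[
m_e\coloneqq\frac{\rho+\rho_e}2,\qquad t_e\coloneqq\frac{\rho-\rho_e}{\rho+\rho_e},\qquad c_e\coloneqq\int_0^1\rho^s\rho_e^{1-s}\,\dd s,\qquad g_e\coloneqq u-u\circ\sigma_e .
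\]
The functions $m_e$ and $c_e$ are even and positive, while $t_e$ and $g_e$ are odd. The logarithmic mean $c_e$ satisfies $\rho-\rho_e=c_eg_e$ and
\begin{equation}\label{eq:means}
\frac1{c_e}=\frac1{m_e}\,\frac{\operatorname{artanh}t_e}{t_e}\ge\frac{1+t_e^2/3}{m_e}.
\end{equation}
Subtracting \eqref{eq:steady} from its reflection gives
\begin{equation}\label{eq:odd}
g_e=K(c_eg_e).
\end{equation}
Let $T_e$ be the compact self-adjoint operator $f\mapsto K(c_ef)$ on the odd functions in $L^2(c_e\,\dd x)$, and let $\Lambda_e$ be its largest eigenvalue.

\begin{lemma}\label{lem:PF}
The eigenvalue $\Lambda_e$ is positive and simple, and it has a normalised eigenfunction $\psi_e$ that is positive on $H_e$. The positive eigenvalues of $T_e$ and the function $\psi_e\in L^2(\Omega)$ depend continuously on $e$, and $\psi_{-e}=-\psi_e$.
\end{lemma}

\begin{proof}
Identify odd functions with their restrictions to $H_e$. By \eqref{eq:positive} we have $\Lambda_e>0$, and if $\psi$ maximises the Rayleigh quotient then so does $|\psi|$. Thus $|\psi|$ is a continuous eigenfunction. If it vanishes at $x\in H_e$, then it vanishes near $x$, because $K_e(x,\cdot)$ is positive there. As $H_e$ is connected, $\psi$ has no zero in $H_e$. Two such functions cannot be orthogonal, so $\Lambda_e$ is simple.

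After conjugation by $\sqrt{c_e}$ and extension by zero to even functions, $T_e$ becomes the operator on $L^2(\Omega)$ with kernel $\frac12\sqrt{c_e(x)}K_e(x,y)\sqrt{c_e(y)}$. This kernel is jointly continuous in $(e,x,y)$, which gives the continuity statements. Finally, $\sigma_{-e}=\sigma_e$ and $H_{-e}=\sigma_eH_e$.
\end{proof}

The next lemma reduces the problem to finding one good mirror.

\begin{lemma}\label{lem:mirror}
If $\Lambda_e\le1$ for some $e$, then $\rho$ has the droplet property in the variable $x_a$.
\end{lemma}

\begin{proof}
The set $E=\{e:\Lambda_e\le1\}$ is closed and non-empty. We claim that $g_e\equiv0$ for some $e\in E$. Suppose not, and let $e\in E$. By \eqref{eq:odd}, $1$ is an eigenvalue of $T_e$. So $\Lambda_e=1$, and the second eigenvalue is less than $1$. For $e'$ near $e$ we still have $g_{e'}\not\equiv0$, and the second eigenvalue is still less than $1$. Hence $\Lambda_{e'}=1$. Thus $E$ is open, so $E=\Sp^d$, and $g_e=b(e)\psi_e$ with $b$ continuous and nowhere zero. But $g_{-e}=g_e$, so $b$ is odd. This is impossible on the connected set $\Sp^d$.

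Fix $e\in E$ with $g_e\equiv0$. Then $\rho$ is even and $c_e=\rho$. For $f\in e^\perp$, let $R_f$ be the vector field $(x_a\cdot f)e-(x_a\cdot e)f$, which generates the rotations of the plane spanned by $e$ and $f$. It commutes with $K$, so \eqref{eq:steady} gives
\[
R_fu=K(\rho R_fu).
\]
The function $R_fu$ is odd and $\Lambda_e\le1$. By Lemma~\ref{lem:PF}, $R_fu$ is a multiple of $\psi_e$. It is linear in $f$, so there is $v\in e^\perp$ with
\[
R_fu=-(v\cdot f)\,\psi_e\qquad\text{for all }f\in e^\perp .
\]
If $v=0$, then $u$ is invariant under the rotations of all planes containing $e$. These generate $SO(d+1)$, so $u$ does not depend on $x_a$.

If $v\ne0$, put $p_a=v/|v|$. Then $u$ is invariant under $\sigma_e$ and under the rotations generated by $R_f$ with $f\perp p_a$. Together these generate the stabiliser of $p_a$, so $u$ depends on $x_a$ only through $\theta_a$. On the half-circle $x_a=p_a\cos\theta_a+e\sin\theta_a$, $0<\theta_a<\pi$, we have $\partial_{\theta_a}u=R_{p_a}u=-|v|\psi_e<0$.
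\end{proof}

\subsection{Finding a good mirror}

\begin{lemma}\label{lem:BU}
Suppose that the index of $\rho$ is less than $d$ and that
\begin{equation}\label{eq:third}
\langle\varphi,K\varphi\rangle\ge-\frac13\int\frac{\varphi^2}{m_e}\qquad\text{for all }\varphi\in L^2_0\text{ and all }e .
\end{equation}
Then $\Lambda_e\le1$ for some $e$.
\end{lemma}

\begin{proof}
In $L^2(\rho^{-1}\dd x)$ the form $Q$ is the identity minus a compact operator. So there are $d$ continuous linear functionals, one of which is $\varphi\mapsto\int\varphi$, such that $Q\ge0$ on their common kernel. Put
\[
\alpha_e\coloneqq c_e\psi_e,\qquad\varphi_e\coloneqq(1+t_e)\alpha_e .
\]
The map $e\mapsto\varphi_e$ is continuous and $\varphi_{-e}=-\varphi_e$. By the Borsuk--Ulam theorem, all $d$ functionals vanish on $\varphi_e$ for some $e$. We fix this $e$ and drop the subscript.

The odd part of $\varphi$ is $\alpha$. The even part is $t\alpha$, and it has mean zero. Since $\rho=m(1+t)$ and $t$ is odd,
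\[
\int\frac{\varphi^2}\rho=\int\frac{(1+t)\alpha^2}{m}=\int\frac{\alpha^2}m .
\]
Moreover $\langle\varphi,K\varphi\rangle=\langle\alpha,K\alpha\rangle+\langle t\alpha,K(t\alpha)\rangle$ and $\langle\alpha,K\alpha\rangle=\Lambda\int\alpha^2/c$. Using \eqref{eq:third} and then \eqref{eq:means}, we obtain
\[
0\le Q(\varphi)\le\int\frac{(1+t^2/3)\,\alpha^2}m-\Lambda\int\frac{\alpha^2}c\le(1-\Lambda)\int\frac{\alpha^2}c .\qedhere
\]
\end{proof}

Under (PD) the left-hand side of \eqref{eq:third} is non-negative. Lemmas~\ref{lem:mirror} and \ref{lem:BU} therefore prove part (i) in that case. In the short-range case $\min_ad_a=1$, and part (i) follows from Lemma~\ref{lem:mirror} and the next lemma.

\begin{lemma}\label{lem:short}
Let $W$ be of the form in {\normalfont(SR)}. There is $\ell_0(w,n)>0$ such that, for all $\ell\le\ell_0$, all $\beta>0$ and all $\rho\in\cS$, we have $\Lambda_e\le1$ for some $e$.
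\end{lemma}

\begin{proof}
Here $K\ge0$, so $0\le K_e\le K$ on $H_e\times H_e$. Constants in this proof depend only on $w$ and $n$, and we assume $\ell\le\pi/4$.

\medskip
\noindent\emph{Case 1: for some $e$, $Q\ge0$ on all functions supported in $H_e$.} Let $f=(\rho-\rho_e)_+\mathbf 1_{H_e}$. Where $f>0$ we have $c_e<\rho$ and $f=c_eg_e$. If $f\not\equiv0$, then \eqref{eq:odd} gives
\[
\int\frac{f^2}\rho<\int fg_e=\iint_{H_e\times H_e}K_e(x,y)f(x)(\rho-\rho_e)(y)\,\dd x\,\dd y\le\langle f,Kf\rangle .
\]
This contradicts $Q(f)\ge0$. Hence $g_e\le0$ on $H_e$.

If $g_e\not\equiv0$, it is an eigenfunction with eigenvalue $1$ that is not orthogonal to $\psi_e$, so $\Lambda_e=1$. If $g_e\equiv0$, then $c_e=\rho$ and
\[
0\le Q(\rho\psi_e\mathbf 1_{H_e})\le(1-\Lambda_e)\int_{H_e}\rho\psi_e^2 .
\]

\medskip
\noindent\emph{Case 2: every $H_e$ supports a function with $Q<0$.} We show that $\rho$ is almost constant and then verify \eqref{eq:third}.

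Let $J\subset\Sp^1$ be an arc of length $\pi/2$. The slab $\{x_a\in J\}$ is at distance at least $\ell$ from some $H_e$. If the slab supported a function with $Q<0$, then $Q$ would be negative definite on a two-dimensional space. Such a space contains a non-zero element of $L^2_0$, which contradicts stability. So $Q\ge0$ on functions supported in the slab.

Choose finitely many smooth functions $\chi_j(x_a)$, each supported in such an arc, with $\sum_j\chi_j^2=1$. For $\varphi\ge0$,
\begin{align*}
\langle\varphi,K\varphi\rangle&=\sum_j\langle\chi_j\varphi,K(\chi_j\varphi)\rangle+\frac12\iint K(x,y)\sum_j(\chi_j(x)-\chi_j(y))^2\varphi(x)\varphi(y)\,\dd x\,\dd y\\
&\le\int\frac{\varphi^2}\rho+C\ell^2\langle\varphi,K\varphi\rangle .
\end{align*}
Thus, for small $\ell$,
\begin{equation}\label{eq:subcritical}
\langle\varphi,K\varphi\rangle\le(1+\eta)\int\frac{\varphi^2}\rho\qquad\text{for all }\varphi\ge0,\qquad\eta\coloneqq C\ell^2\le\tfrac18 .
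\end{equation}

Let $k_0=\int K(x,y)\,\dd y$, and let $b$ be the constant in \eqref{eq:steady}. The concave function $r\mapsto\log r-k_0r-b$ is non-negative at $r=\min\rho$ and tends to $-\infty$ as $r\to0$. Its smallest zero $r_0$ therefore satisfies $r_0\le\min\rho$ and $k_0r_0\le1$. The function $h=\rho/r_0-1$ is non-negative and solves
\begin{equation}\label{eq:h}
\log(1+h)=r_0Kh .
\end{equation}
Put $z=h/(1+h)$. Taking $\varphi=h$ in \eqref{eq:subcritical} gives $\int h\log(1+h)\le(1+\eta)\int hz$. Since $\log(1+h)\ge z+z^2/2$, it follows that
\[
\int hz^2\le2\eta\int hz .
\]
Where $z\ge4\eta$ we have $2\eta hz\le\frac12hz^2$, and elsewhere $2\eta hz\le C\eta^3$. Hence $\int hz^2\le C\eta^3$, that is,
\[
\int\min(h,h^3)\le C\ell^6 .
\]
For $0<\delta\le1$ we have $h\le\delta+\delta^{-2}\min(h,h^3)$. Also $r_0K\le Cr_0k_0\ell^{-n}\le C\ell^{-n}$, and $K(x,\cdot)$ is supported in a ball of radius $\ell$. By \eqref{eq:h} with $\delta=\ell^{(6-n)/3}$,
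\[
\log(1+h)\le\delta+C\delta^{-2}\ell^{6-n}\le C\ell^{(6-n)/3}.
\]
As $n\le5$, we conclude that $k_0\rho\le4/3$ everywhere if $\ell_0$ is small enough.

Integrating a radial non-increasing function over parallel hyperplanes gives an even function on $\R$ that is non-increasing on $[0,\infty)$. Such a function is a superposition of indicators of symmetric intervals. Every Fourier eigenvalue of $K$ is therefore $k_0$ times an average of values of $\sin r/r$, and $\sin r/r\ge-1/4$. Consequently
\[
\langle\varphi,K\varphi\rangle\ge-\frac{k_0}4\int\varphi^2\ge-\frac13\int\frac{\varphi^2}{m_e},
\]
and Lemma~\ref{lem:BU} applies.
\end{proof}

\subsection{Size and uniqueness of the droplet}

\begin{proof}[Proof of Theorem~\ref{thm:stable}{\normalfont(ii)}]
For $e\in\Sp^d$ let $Y(x)=x_a\cdot e$. Then $\int Y^2=1/(d+1)$, and $KY=(\beta/\beta_a)Y$ by \eqref{eq:betaa}. The Cauchy--Schwarz inequality for the non-negative form $K$ on $L^2_0$ gives
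\[
\langle\varphi,K\varphi\rangle\ge(d+1)\frac\beta{\beta_a}\langle\varphi,Y\rangle^2 .
\]
Take $\varphi=\rho\,(Y-\int Y\rho)$. Both $\langle\varphi,Y\rangle$ and $\int\varphi^2/\rho$ equal the variance $V$ of $Y$ under $\rho$. So $Q(\varphi)\ge0$ yields $V\le\beta_a/((d+1)\beta)$. Now sum over an orthonormal basis of $\R^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}{\normalfont(iii)}]
Let $\mu$ be a weak limit, as $\beta\to\infty$, of stable states $\rho$ centred at $p$. For continuous $f$, divide the inequality $Q(\rho(f-\int f\rho))\ge0$ by $\beta$ and pass to the limit. This gives
\[
\iint W\,\dd\nu\,\dd\nu\ge0\qquad\text{for }\nu=\Big(f-\int f\,\dd\mu\Big)\mu .
\]
If the support of $\mu$ contained two points $x\ne y$, such measures $\nu$ could approximate $\delta_x-\delta_y$, and we would get $W(x,x)\ge W(x,y)$. So $\mu$ is a Dirac mass, and part (i) forces $\mu=\delta_p$. Hence $W\rho\to W(\cdot,p)$ in $C^2$, uniformly over the stable states centred at $p$.

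Let $\rho_0,\rho_1$ be two such states, and put $U_t=(1-t)W\rho_0+tW\rho_1$. A function $f$ that is invariant under the stabiliser of $p$ has a critical point at $p$, so
\begin{equation}\label{eq:quadratic}
|f(y)-f(p)|\le C\|f\|_{C^2}\dist(y,p)^2 .
\end{equation}
Applying this to $U_t-W(\cdot,p)$, we see that $U_t(y)-U_t(p)$ is comparable to $\dist(y,p)^2$ for large $\beta$. The probability measures $\nu_t\propto e^{-\beta U_t}$ therefore satisfy $\int\dist(y,p)^{2k}\,\dd\nu_t\le C\beta^{-k}$ for $k=1,2$. As $\nu_0=\rho_0$, this proves the bound on the width.

Let $\widetilde W(x,y)$ be the average of $W(x,\cdot)$ over the orbit of $y$ under the stabiliser of $p$. Differentiating $\int\widetilde W(x,y)\,\dd\nu_t(y)$ in $t$ gives
\[
(U_1-U_0)(x)=-\beta\int_0^1\operatorname{Cov}_{\nu_t}\big(\widetilde W(x,\cdot),\,U_1-U_0\big)\,\dd t .
\]
We apply \eqref{eq:quadratic} to $U_1-U_0$, and to $\widetilde W(x,\cdot)$ and its first two derivatives in $x$. The result is $\|U_1-U_0\|_{C^2}\le C\beta^{-1}\|U_1-U_0\|_{C^2}$, so $\rho_0=\rho_1$ for large $\beta$. Finally, a global minimiser of $F$ exists and is stable, so it is a rotation of this state.
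\end{proof}

\section{Proof of Theorem \ref{thm:pde}}\label{sec:pde}

From now on $W$ is smooth and $\beta$ is fixed. We rescale time so that \eqref{eq:MV} becomes
\[
\partial_t\mu=\Delta\mu+B(\mu,\mu),\qquad B(\mu,\nu)\coloneqq-\nabla\cdot(\mu\nabla K\nu).
\]
Fix $s>n/2+3$. Let $\|\cdot\|$ be the norm of $H^{-s}(\Omega)$, and let $X$ be the subspace of distributions of mean zero. The set $\cP$ is compact in $H^{-s}$, and on it $\|\cdot\|$ and $d_2$ induce the same topology. Distances between measures below refer to $\|\cdot\|$.

\subsection{The semiflow}
The bilinear map $B$ is bounded from $H^r\times H^{-s}$ to $H^{r-1}$ for every $r$. Standard semilinear parabolic theory \cite[Chapter 3]{Hen81} and the strong maximum principle give the following facts.
\begin{itemize}
\item The solution map $S_t$ preserves $\cP$ and is smooth on a neighbourhood of $\cP$ in $1+X$. On $\cP$ its derivatives are bounded, locally uniformly in $t$.
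\item If a drift $\lambda\nabla\phi$ with $\phi$ smooth is added, the solution map $S^\lambda_t$ has the same properties, jointly in $(\lambda,\mu)$ for $|\lambda|\le1$.
\item For $t\in[1,2]$, the map $S_t$ is Lipschitz from $\cP$ to every $C^k$, and $S_t\mu\ge c>0$.
\end{itemize}
Along solutions,
\begin{equation}\label{eq:dissipation}
\frac{\dd}{\dd t}F(\mu_t)=-I(\mu_t),\qquad\|\partial_t\mu_t\|\le C\sqrt{I(\mu_t)},\qquad I(\rho)\coloneqq\int\rho\,|\nabla(\log\rho-K\rho)|^2 .
\end{equation}
Write $S=S_1$ and $\cE=F\circ S$. Unlike $F$, the function $\cE$ is finite on empirical measures. It is Lipschitz on $\cP$, and $\cE(S\mu)\le\cE(\mu)$, with equality if and only if $S\mu\in\cZ$.

We use the \L ojasiewicz--Simon inequality in the following form \cite[Theorem 2]{FM20}. Let $\mathcal Y$ be a Banach space continuously embedded in a Hilbert space. Let $E$ be a $C^2$ function near $y_*\in\mathcal Y$ whose Hilbert gradient $M$ is a real-analytic map into $\mathcal Y$. If $M(y_*)=0$ and $M'(y_*)$ is Fredholm of index zero, then $|E(y)-E(y_*)|^{1-\vartheta_0}\le C\|M(y)\|_{\mathcal Y}$ near $y_*$, for some $\vartheta_0\in(0,\frac12]$.

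\begin{lemma}\label{lem:loj}
Let $\rho_*\in\cZ$. There are $r,C>0$ and $\vartheta\in(0,1)$ such that the function
\[
G(\mu)\coloneqq\sgn\big(\cE(\mu)-F(\rho_*)\big)\,\big|\cE(\mu)-F(\rho_*)\big|^\vartheta
\]
satisfies
\begin{equation}\label{eq:loj}
\|S^2\mu-S\mu\|\le C\big(G(\mu)-G(S\mu)\big)\qquad\text{for }\mu\in\cP,\ \|\mu-\rho_*\|\le r .
\end{equation}
Moreover, $F$ takes finitely many values on $\cZ$.
\end{lemma}

\begin{proof}
Take for $\mathcal Y$ the continuous functions of mean zero, and $E(y)=F(\rho_*+y)$. The gradient $M$ is $\log\rho-K\rho$ minus its mean, and it is analytic near $\rho=\rho_*$. Its derivative is the sum of the invertible map $\varphi\mapsto\varphi/\rho_*-\int\varphi/\rho_*$ and a compact map. So the inequality above applies.

For $\mu$ near $\rho_*$ and $t\in[1,2]$, the density $\rho=S_t\mu$ is uniformly close to $\rho_*$ and bounded in every $C^k$. Interpolation and the Poincar\'e inequality give $\|M\|_{C^0}\le C_\delta I(\rho)^{(1-\delta)/2}$ for any $\delta\in(0,1)$. Taking $\delta$ small, we find $\vartheta\in(0,1)$ with
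\[
|F(\rho)-F(\rho_*)|^{1-\vartheta}\le C\sqrt{I(\rho)} .
\]
Together with \eqref{eq:dissipation}, integration over $[1,2]$ gives \eqref{eq:loj}. The same inequality shows that $F$ is locally constant on the compact set $\cZ$.
\end{proof}

\subsection{The neighbourhood of an unstable state}
The linearisation of the equation at $\rho_*\in\cZ$ is
\[
L\varphi=\nabla\cdot\big(\rho_*\nabla(\varphi/\rho_*-K\varphi)\big).
\]
On functions of mean zero, $L$ is symmetric for the inner product $\langle\varphi,(-\nabla\cdot\rho_*\nabla)^{-1}\varphi'\rangle$, and its quadratic form is $-Q$. By ellipticity its spectrum in $X$ is discrete and its generalised eigenfunctions are smooth, so the spectrum is real. If $\rho_*$ is unstable, $L$ has a positive eigenvalue.

\begin{lemma}\label{lem:unstable}
Let $\rho_*$ be unstable. There are $r>0$, $\kappa>1$, an eigenfunction $v$ of $L$ with positive eigenvalue, and a Lipschitz function $D:1+X\to[0,\infty)$ such that
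\begin{align}
D(S\mu)&\ge\kappa D(\mu)&&\text{for }\mu\in\cP,\ \|\mu-\rho_*\|\le r,\label{eq:expand}\\
\max_\pm D(\nu\pm tv)&\ge t&&\text{for }\nu\in1+X,\ t>0 .\label{eq:transverse}
\end{align}
\end{lemma}

\begin{proof}
We take for $D$ the distance to a centre-stable manifold, constructed by Hadamard's graph transform. Let $A=e^L$. Split $X=X_c\oplus X_u$, where $X_u$ is spanned by the eigenfunctions with positive eigenvalue and $X_c$ is the complementary spectral subspace. Choose $1<b_1<b_2$ and an equivalent norm $|z+y|=\max(|z|,|y|)$ such that $|Az|\le b_1|z|$ on $X_c$ and $|Ay|\ge b_2|y|$ on $X_u$. Fix $\delta>0$ with $b_1+3\delta<b_2$.

On a small ball, $S(\rho_*+x)=\rho_*+Ax+R(x)$. By a radial retraction we extend $R=R_c+R_u$ to $X$ with $R(0)=0$ and $\Lip R\le\delta$. Consider the $1$-Lipschitz maps $h:X_c\to X_u$ with $h(0)=0$, with the norm $\sup_z|h(z)|/|z|$. The transformation
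\[
h\longmapsto\Big(z\mapsto A^{-1}\big[h\big(Az+R_c(z+h(z))\big)-R_u(z+h(z))\big]\Big)
\]
preserves this class and contracts by the factor $(b_1+3\delta)/b_2$. The graph of its fixed point $h$ is mapped into itself by $A+R$.

Put $D(\rho_*+z+y)=|y-h(z)|$. The images of $z+y$ and $z+h(z)$ under $A+R$ differ by at least $(b_2-\delta)D$ in $X_u$ and by at most $\delta D$ in $X_c$. The second image lies on the graph. This gives \eqref{eq:expand} with $\kappa=b_2-2\delta$. For an eigenfunction $v\in X_u$ with $|v|=1$, \eqref{eq:transverse} is the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
Let $\mu_k=S^k\mu_0$. Since $\cE(\mu_k)$ decreases, every limit point $\bar\mu$ satisfies $\cE(\bar\mu)=\cE(S\bar\mu)$. So $\rho_*=S\bar\mu$ is a steady state and is also a limit point, and $G(\mu_k)\downarrow0$. By \eqref{eq:loj}, as long as the sequence stays within distance $r$ of $\rho_*$, its length after time $k$ is at most $\|\mu_{k+1}-\mu_k\|+CG(\mu_k)$. Choosing $k$ large with $\mu_k$ close to $\rho_*$, we see that the sequence never leaves this ball and converges to $\rho_*$. Convergence in $C^\infty$ follows from the smoothing property.

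Cover $\cZ\setminus\cS$ by countably many of the open balls from Lemma~\ref{lem:unstable}, with associated $D_j$ and $v_j$. If $\mu_k$ converges to a point of the $j$th ball, then $D_j(\mu_k)=0$ for large $k$, by \eqref{eq:expand} and the boundedness of $D_j$ on $\cP$. It remains to show that each closed set
\[
\{\mu\in\cP:D_j(S^k\mu)=0\}
\]
has empty interior.

Every non-empty open set contains a smooth positive density $\mu$. The derivative $(S^k)'(\mu)$ has dense range in $X$. Indeed, a function that annihilates the range is the value at time $k$ of a solution of the adjoint equation
\[
-\partial_tf=\Delta f+\nabla K\mu_t\cdot\nabla f-K\big(\nabla\cdot(\mu_t\nabla f)\big)
\]
that is constant at time $0$. Constants solve this equation, and the lower-order terms are bounded from $H^1$ to $L^2$. By backward uniqueness \cite{LM60}, $f$ is constant.

We may therefore choose a smooth $\varphi$ of mean zero with $\|(S^k)'(\mu)\varphi-v_j\|\le1/(2\Lip D_j)$. For small $t>0$ the densities $\mu\pm t\varphi$ belong to $\cP$, and \eqref{eq:transverse} gives
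\[
\max_\pm D_j\big(S^k(\mu\pm t\varphi)\big)\ge t/2-o(t)>0 .
\]
This argument applies equally to the $L^1$ topology. Theorem~\ref{thm:stable}(i) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:particles}}\label{sec:particles}

We keep the rescaled time, which only affects the constants. We may assume that $N$ is large. For integers $k$ write
\[
\mu_k\coloneqq\mu^N_k,\qquad\xi_{k+1}\coloneqq\mu_{k+1}-S\mu_k .
\]
Given a smooth function $\phi$, let $\bP^\lambda$ be the law of the particle system with the additional drift $\lambda\nabla\phi$ acting on each particle. Thus $\bP^0=\bP$.

\begin{lemma}\label{lem:noise}
There are $c,C>0$ such that, for all $N$, all initial configurations, $|\lambda|\le1$ and $\eta>0$,
\[
\bP^\lambda\Big(\sup_{t\le1}\|\mu^N_t-S^\lambda_t\mu^N_0\|>\eta\Big)\le Ce^{-cN\eta^2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, $\mu^N$ solves the equation for $S^\lambda$ up to a continuous martingale $M$. For a test function $f$, the quadratic variation of $\langle M,f\rangle$ is $\frac2N\int_0^t\int|\nabla f|^2\,\dd\mu^N_r\,\dd r$. Since $s-2>n/2+1$, the martingale takes values in $H^{2-s}$, and its scalar quadratic variation $[M]_t$ in that space is at most $Ct/N$.

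For each $\theta>0$, It\^o's formula shows that $\cosh(\theta\|M_t\|_{H^{2-s}})e^{-\theta^2[M]_t/2}$ is a supermartingale. Hence $M^*\coloneqq\sup_{t\le1}\|M_t\|_{H^{2-s}}$ satisfies $\bP^\lambda(M^*>\eta)\le2e^{-cN\eta^2}$.

The stochastic convolution is $M_t+\int_0^te^{(t-r)\Delta}\Delta M_r\,\dd r$, so its norm is at most $CM^*$. The drift terms are Lipschitz from $\cP$ to $H^{-s-1}$. Thus $\delta_t=\|\mu^N_t-S^\lambda_t\mu^N_0\|$ satisfies
\[
\delta_t\le CM^*+C\int_0^t(t-r)^{-1/2}\delta_r\,\dd r ,
\]
and the singular Gr\"onwall inequality gives $\sup_{t\le1}\delta_t\le CM^*$.
\end{proof}

The main step is to show that, away from $\cS$, the particles lose a fixed amount of free energy in logarithmic time.

\begin{prop}\label{prop:drop}
For every $\eps'>0$ there are $p,\gamma,C>0$ with the following property, for all large $N$. If $\dist(S\mu_0,\cS)\ge\eps'$, then with probability at least $p$ there is an integer $l\le C\log N$ such that $\cE(\mu_l)\le\cE(\mu_0)-\gamma$.
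\end{prop}

\begin{proof}
The set $\{\mu\in\cP:\dist(S\mu,\cS)\ge\eps'\}$ is compact. It is therefore enough to treat $\mu_0$ in a neighbourhood of a given point $\bar\mu$ of this set. If $S\bar\mu\notin\cZ$, then $\cE(S\bar\mu)<\cE(\bar\mu)$, and $l=1$ works by Lemma~\ref{lem:noise}.

Otherwise $\rho_*=S\bar\mu$ is an unstable steady state, and $\cE(\bar\mu)=F(\rho_*)$. Let $r$ be admissible in both Lemma~\ref{lem:loj} and Lemma~\ref{lem:unstable}. We prove the following claim.

\smallskip
\noindent{\bf Claim.} There are $r',\gamma,p,C>0$ such that, if $\|\mu_0-\rho_*\|\le r'$ and $N$ is large, then with probability at least $p$ we have $\cE(\mu_l)\le F(\rho_*)-2\gamma$ for some $l\le C\log N$.
\smallskip

This suffices. For $\mu_0$ near $\bar\mu$ we have $\cE(\mu_0)\ge F(\rho_*)-\gamma$, and $\|\mu_1-\rho_*\|\le r'$ with probability tending to one. We can then apply the claim from time $1$.

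\medskip
\noindent\emph{Step 1: the noise moves the system off the centre-stable manifold.} Let $Lv=\alpha v$ with $\alpha>0$, and choose $\phi$ with
\[
-\nabla\cdot(\rho_*\nabla\phi)=\frac{\alpha}{e^\alpha-1}\,v .
\]
By Duhamel's formula, $\partial_\lambda S^\lambda_1\rho_*=v$ at $\lambda=0$. Hence
\[
S^{\pm\lambda}_1\mu_0=S\mu_0\pm\lambda v+O(\lambda r'+\lambda^2).
\]
Take $\lambda=aN^{-1/2}$, with a large constant $a$ fixed below. If $r'$ is small and $N$ is large, \eqref{eq:transverse} gives $D(S^{\pm\lambda}_1\mu_0)\ge\frac34\lambda$ for one choice of sign. For this sign and large $a$, Lemma~\ref{lem:noise} shows that the event
\[
\mathcal A\coloneqq\{D(\mu_1)\ge\lambda/2\}
\]
has $\bP^{\pm\lambda}$-probability at least $\frac12$. By Girsanov's theorem, the density of $\bP^{\pm\lambda}$ with respect to $\bP$ on $[0,1]$ has second moment at most $e^{CN\lambda^2}=e^{Ca^2}$. The Cauchy--Schwarz inequality gives $\bP(\mathcal A)\ge\frac14e^{-Ca^2}$.

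\medskip
\noindent\emph{Step 2: the displacement grows.} Fix $\kappa_1\in(1,\kappa)$, and let $\mathcal B$ be the event that
\[
\Lip(D)\,\|\xi_{k+1}\|\le(\kappa-\kappa_1)\kappa_1^{k-1}\lambda/2\qquad\text{for all }k\ge1 .
\]
By Lemma~\ref{lem:noise} and the Markov property,
\[
\bP(\mathcal B\mid\mathcal A)\ge1-\sum_{k\ge1}Ce^{-ca^2\kappa_1^{2k}}\ge\tfrac12
\]
once $a$ is large. Let $l$ be the first integer with $\|\mu_l-\rho_*\|>r$. On $\mathcal A\cap\mathcal B$, induction using \eqref{eq:expand} gives $D(\mu_k)\ge\kappa_1^{k-1}\lambda/2$ for $1\le k\le l$. As $D$ is bounded on $\cP$, this forces $l\le C\log N$.

\medskip
\noindent\emph{Step 3: leaving the ball costs free energy.} By Lemma~\ref{lem:noise}, with probability tending to one we have $\|\xi_k\|\le N^{-1/4}$ for all $k\le C\log N$. The function $G$ is $\vartheta$-H\"older on $\cP$. So for $k<l$, \eqref{eq:loj} gives
\[
\|S\mu_{k+1}-S\mu_k\|\le C\big(G(\mu_k)-G(\mu_{k+1})\big)+CN^{-\vartheta/4}.
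\]
Summing over $0\le k\le l-2$, we obtain
\[
r-Cr'-o(1)\le\|S\mu_{l-1}-S\mu_0\|\le C\big(G(\mu_0)-G(\mu_{l-1})\big)+o(1).
\]
Since $G(\mu_0)\le C(r')^\vartheta$, it follows for small $r'$ and large $N$ that $G(\mu_{l-1})\le-r/(2C)$. This proves the claim with $2\gamma=(r/2C)^{1/\vartheta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
As $\cP$ is compact, we may replace $d_2$ by $\|\cdot\|$. Let $\eps'>0$ be small compared with $\eps$, and take $p,\gamma$ from Proposition~\ref{prop:drop}. Let $m_N=\lceil C\log N\rceil$ be the time bound given there.

\medskip
\noindent\emph{A monotone quantity.} Let $F_1,\dots,F_J$ be the values of $F$ on $\cZ$, and fix $0<\delta\le\gamma/(4J)$. Let $\chi$ be a continuous function with slope $0$ on $\bigcup_j[F_j-\delta,F_j+\delta]$ and slope $1$ elsewhere. By compactness,
\[
\omega\coloneqq\inf\big\{\cE(\mu)-\cE(S\mu):\mu\in\cP,\ \min_j|\cE(\mu)-F_j|\ge\delta/2\big\}>0 .
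\]
Choose $\eta\in(0,\eps']$ with $\eta\Lip\cE\le\min(\omega,\delta/2)$. Then $\|\xi_{k+1}\|\le\eta$ implies
\begin{equation}\label{eq:monotone}
\chi(\cE(\mu_{k+1}))\le\chi(\cE(\mu_k)).
\end{equation}
Indeed, if $\cE(\mu_k)$ is within $\delta/2$ of some $F_j$, then $\cE(\mu_{k+1})\le F_j+\delta$. Otherwise $\cE(\mu_{k+1})\le\cE(\mu_k)$.

Let $\zeta$ be the first integer $k\ge1$ with $\sup_{t\le1}\|\mu^N_{k-1+t}-S_t\mu_{k-1}\|>\eta$. Then $\chi(\cE(\mu_k))$ is non-increasing for $k<\zeta$. By Lemma~\ref{lem:noise}, there is $c_0>0$ with
\begin{equation}\label{eq:zeta}
\bP(\zeta\le T)\le CTe^{-c_0N}\qquad\text{for all }T\ge1 .
\end{equation}

\medskip
\noindent\emph{Proof of (i).} Call an integer $k\ge0$ \emph{bad} if $\dist(S\mu_k,\cS)\ge\eps'$. Let $\tau_1$ be the first bad integer, and let $\tau_{j+1}$ be the first bad integer not smaller than $\tau_j+m_N$. At each finite $\tau_j$ we start a trial, which succeeds if $\cE$ drops by $\gamma$ within $m_N$ steps. Given the past, each trial succeeds with probability at least $p$.

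A drop of $\gamma$ in $\cE$ is a drop of at least $\gamma-2J\delta\ge\gamma/2$ in the bounded function $\chi\circ\cE$. All trials that start before $\zeta$, except possibly the last, also end before $\zeta$. By \eqref{eq:monotone}, the number of successes among them is at most a constant $C_1$. The event $\{\tau_j<\zeta\}$ is determined at time $\tau_j$, so $p\,\E\#\{j:\tau_j<\zeta\}\le C_1$. Therefore
\begin{equation}\label{eq:bad}
\E\#\{k<\zeta:k\text{ is bad}\}\le C_1m_N/p .
\end{equation}

The points of $\cS$ are fixed by the Lipschitz maps $S_t$. So if $k$ is not bad and $k+2<\zeta$, then
\begin{equation}\label{eq:interpolate}
\dist(\mu^N_t,\cS)\le C\eps'\le\eps\qquad\text{for }t\in[k+1,k+2].
\end{equation}
Take $c=c_0/3$ and $T=e^{cN}$. By \eqref{eq:zeta}, \eqref{eq:bad} and \eqref{eq:interpolate},
\[
\E|\mathcal T|\le1+C_1m_N/p+T\,\bP(\zeta\le T+2)\le C\log N .
\]

\medskip
\noindent\emph{Proof of (ii).} Now $\cS$ is the set of global minimisers of $F$, and $F$ is continuous on the compact set $S(\cP)$. So there are $\delta_0>0$ and $\eps''\in(0,\eps']$ such that
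\begin{align*}
\cE(\mu)\le\min F+2\delta_0\quad&\Longrightarrow\quad\dist(S\mu,\cS)<\eps',\\
\dist(S\mu,\cS)<\eps''\quad&\Longrightarrow\quad\cE(\mu)\le\min F+\delta_0 .
\end{align*}
Repeat the argument above with $\eps''$ in place of $\eps'$, and with $\delta$ so small that $2J\delta\le\delta_0$. Let $k_*$ be the first integer that is not bad. By \eqref{eq:bad}, $\E\min(k_*,\zeta)\le C\log N$.

For $k_*\le k<\zeta$, \eqref{eq:monotone} gives $\cE(\mu_k)\le\cE(\mu_{k_*})+2J\delta\le\min F+2\delta_0$. Hence $\dist(S\mu_k,\cS)<\eps'$, and \eqref{eq:interpolate} applies. On the event $\{\zeta>T+2\}$ we therefore have $\sup\mathcal T\le\min(k_*,\zeta)+1$. The complementary event is handled by \eqref{eq:zeta} as before.
\end{proof}

\end{document}
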